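\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\iotabar}{\overline{\iota}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\slot}{\,\cdot\,}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Conditional expectations and the conjugate equations:\\ a short proof}
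\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N\subset\M$ be properly infinite von Neumann algebras with arbitrary centers. A theorem of Giorgetti, extending Longo's theorem for subfactors, describes the finite index expectations $E:\M\to\N$ and their conjugates by the solutions of the conjugate equations for the inclusion morphism. We give a short proof, starting from the definition of the index. One intertwiner is the isometry that dilates $E$, and the other is its image under the dual weight. Both directions then follow from a single identity. The same argument gives the description of the pair $(\N\subset\M,E)$ by a Q-system.
\end{abstract}

\tableofcontents

\section{Introduction}

The index of a subfactor was defined by Jones \cite{Jon83} in the presence of a trace. Kosaki \cite{Kos86} attached an index to any normal faithful conditional expectation $E$, by evaluating at the identity an operator-valued weight $E^{-1}$ between the commutants. His definition makes sense for algebras with centers, where the index is a central operator \cite{BDH88}.

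For infinite subfactors, Longo showed that finiteness of the index is an algebraic condition: it amounts to the existence of two intertwiners solving the conjugate equations \cite[Thm.\ 5.2]{Lon90}. This led to Q-systems \cite{Lon94} and to the categorical theory of dimension \cite{LoRo97}. The existence of solutions beyond factors was studied in \cite[Sec.\ 5]{FiIs95} and \cite[Sec.\ 7]{BDH14}, and for Hilbert $C^*$-bimodules in \cite{KPW04}. The full correspondence, for arbitrary centers and for a prescribed expectation together with its conjugate, is due to Giorgetti \cite[Thm.\ 6.6]{Gio21}.

The proof in \cite{Gio21} is the only one we know in this generality. It starts from the dual expectation, one step up in the Jones tower, and returns to $E$ through the bidual expectation, which in general differs from $E$. It then uses the generation and recognition properties of Jones projections, and the Pimsner--Popa expansion. The converse relies on the categorical Pimsner--Popa bounds of \cite{LoRo97} and on the index theorem \cite[Thm.\ 3.5]{BDH88}.

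In this work, we prove the theorem without any of these tools (Theorem \ref{thm:main}). We use only the standard form and the definition of $E^{-1}$. Let $\gamma$ be the canonical endomorphism, and write $E=w^*\gamma(\slot)w$ with Longo's isometry $w$. Let $\Phi$ be $E^{-1}$, turned by the modular conjugations into a map from $\N$ to $\M$. The solution is
\[
r=w,\qquad \rbar=\Phi(w).
\]
The first conjugate equation is the normalization $\Phi(ww^*)=1$. The second equation, the formula for the conjugate expectation and the converse are all read off from
\[
w^*\gamma(t)=u\quad\Longrightarrow\quad u^*n=\gamma(t^*n)w\qquad(t\in\M,\ n\in\N),
\]
because the vectors $\gamma(m)w\xi$, $m\in\M$, are dense.

Several ingredients are old. The isometry $w$ is from \cite[Prop.\ 5.1]{Lon89}, and we construct it as in \cite[Sec.\ 2.5, 2.6]{LoRe95}. For subfactors, the relation $\rbar=\Phi(w)$ is recorded in \cite[eq.\ (2.16)]{LoRe95} as a property of the solution. Its mirror image $r=E(\rbar)$ is used in \cite{Gio21}, with the same one-line verification of one of the two equations. The converse rests on the uniqueness of minimal Stinespring dilations, cf.\ \cite[Prop.\ 2.9]{ILP98}. Our contribution is the proof obtained by taking $\rbar=\Phi(w)$ as the definition and letting the minimality of the dilation replace the theory of bases.

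The paper is organized as follows. Section \ref{sec:conj} fixes the notation for conjugate morphisms. Section \ref{sec:index} recalls the index and constructs $w$. Section \ref{sec:main} proves the theorem, and explains in which sense the conjugate expectation is determined by a solution. Section \ref{sec:Q} deduces the description by Q-systems \cite[Thm.\ 7.5]{Gio21}.

\section{Conjugation of morphisms}\label{sec:conj}

Von Neumann algebras have separable predual, and a \textbf{morphism} is a normal injective unital *-homomorphism. For morphisms $\alpha,\beta:\N\to\M$, we write $t:\alpha\Rightarrow\beta$ if $t\in\M$ and $t\alpha(n)=\beta(n)t$ for all $n\in\N$.

\begin{defi}
Let $\iota:\N\to\M$ and $\kappa:\M\to\N$ be morphisms. A \textbf{solution of the conjugate equations} for $\iota$ and $\kappa$ is a pair $r:\id_\N\Rightarrow\kappa\iota$, $\rbar:\id_\M\Rightarrow\iota\kappa$ such that
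\begin{equation}\label{eq:conj}
\rbar^*\iota(r)=1,\qquad r^*\kappa(\rbar)=1 .
\end{equation}
\end{defi}

Throughout, $\N$ and $\M$ are properly infinite and $\M$ acts standardly on $\Hil$. We identify $\N$ with $\iota(\N)$, displaying $\iota$ only where it helps to read a statement. By \cite{DiMa71}, there is a vector $\xi\in\Hil$ that is cyclic and separating for both $\N$ and $\M$. Fix one, let $J_\N,J_\M$ be its modular conjugations, and put $j_\N=\Ad J_\N$, $j_\M=\Ad J_\M$. The \textbf{canonical endomorphism} \cite{Lon87} is
\[
\gamma:=j_\N\circ j_\M|_\M,\qquad \gamma(\M)=j_\N(\M')\subset\N .
\]
The \textbf{conjugate morphism} $\iotabar:=\iota^{-1}\circ\gamma$ is $\gamma$ regarded as a map into $\N$.

We need two properties of the standard form \cite{Haa75}. Every faithful normal positive functional on $\M$ is the vector functional of a cyclic and separating vector whose modular conjugation is $J_\M$. Moreover, $j_\M(z)=z^*$ for $z\in Z(\M)$.

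\section{The index and the dilation of an expectation}\label{sec:index}

Let $\E(\M,\N)$ be the set of normal faithful conditional expectations of $\M$ onto $\N$. For $E\in\E(\M,\N)$, let $E^{-1}$ be the normal faithful semifinite (n.f.s.) operator-valued weight from $\N'$ to $\M'$ defined by the equality of spatial derivatives
\begin{equation}\label{eq:spatial}
\frac{d(\psi\circ E^{-1})}{d\phi}=\frac{d\psi}{d(\phi\circ E)}
\end{equation}
for all n.f.s.\ weights $\phi$ on $\N$ and $\psi$ on $\M'$ \cite{Haa79,Con80,Kos86}. (In \cite{Gio21} both sides are inverted, which is equivalent by \cite[Thm.\ 9]{Con80}.) We recall the defining property of the spatial derivative \cite{Con80}, \cite[Sec.\ IX.3]{Tak03}. If $\zeta$ is cyclic and separating for a von Neumann algebra $\mathcal A$, with vector functional $\omega_\zeta$ on $\mathcal A$, and $\chi$ is an n.f.s.\ weight on $\mathcal A'$, then
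\begin{equation}\label{eq:form}
\big\|(d\chi/d\omega_\zeta)^{1/2}a\zeta\big\|^2=\chi(aa^*),\qquad a\in\mathcal A',
\end{equation}
where the left side is $+\infty$ if $a\zeta$ is not in the domain.

\begin{defi}
The \textbf{index} of $E$ is $\Ind(E):=E^{-1}(1)$. If it is bounded, $E$ has \textbf{finite index}. In that case $\Ind(E)\in Z(\M)$ and $\Ind(E)\geq1$, and one defines the \textbf{dual expectation} and the \textbf{conjugate expectation} associated with $\xi$ by
\[
E':=\Ind(E)^{-1}E^{-1}\in\E(\N',\M'),\qquad
\Ebar_\xi:=j_\N\circ E'\circ j_\N\in\E(\N,\iotabar(\M)).
\]
A conjugate expectation of $E$ is one of this form, for some jointly cyclic and separating vector. The inclusion has finite index if some $E\in\E(\M,\N)$ does.
\end{defi}

For any $E\in\E(\M,\N)$, put
\[
\Phi:=j_\M\circ E^{-1}\circ j_\N ,
\]
a map from $\N_+$ to the extended positive part of $\M$. Since $j_\N(\gamma(m))=j_\M(m)\in\M'$, the $\M'$-bimodularity of $E^{-1}$ reads
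\begin{equation}\label{eq:bimod}
\Phi\big(\gamma(m)\,n\,\gamma(m)^*\big)=m\,\Phi(n)\,m^*,\qquad m\in\M,\ n\in\N_+ .
\end{equation}
The index is finite exactly when $\Phi(1)$ is bounded. In that case $\Phi$ extends to a *-preserving linear map $\N\to\M$, and
\begin{equation}\label{eq:finite}
\begin{gathered}
\Phi\big(\gamma(m_1)\,n\,\gamma(m_2)\big)=m_1\Phi(n)m_2,\\
\Ind(E)=\Phi(1),\qquad \Ebar_\xi=\gamma\big(\Phi(1)^{-1}\Phi(\slot)\big).
\end{gathered}
\end{equation}

The next lemma does not assume finite index. It collects facts from \cite{Tak72}, \cite[Lem.\ 3.1]{Kos86} and \cite[Prop.\ 5.1]{Lon89}; we include the proof.

\begin{lem}\label{lem:w}
For every $E\in\E(\M,\N)$ there is an isometry $w\in\N$ such that:
\begin{itemize}
\item[$(i)$] $wn=\gamma(n)w$ for $n\in\N$, and $E=w^*\gamma(\slot)w$;
\item[$(ii)$] $\gamma(\M)w\xi$ is dense in $\Hil$;
\item[$(iii)$] $\Phi(ww^*)=1$.
\end{itemize}
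\end{lem}

\begin{proof}
Let $\phi$ be the vector functional of $\xi$ on $\N$. Represent $\phi\circ E$ by a vector $\Omega$, cyclic and separating for $\M$, with modular conjugation $J_\M$. Then $Vn\xi:=n\Omega$ defines an isometry $V\in\N'$. We have $V^*m\Omega=E(m)\xi$, hence $V^*mV=E(m)$, for $m\in\M$.

The Tomita operators of $(\N,\xi)$ and $(\M,\Omega)$ satisfy $VS_\N\subset S_\M V$ and $V^*S_\M\subset S_\N V^*$, as one sees on the cores $\N\xi$ and $\M\Omega$. So $V\Hil$ reduces $S_\M$, and $V$ carries $S_\N$ onto the part of $S_\M$ in $V\Hil$. Uniqueness of the polar decomposition gives $VJ_\N=J_\M V$. Put
\[
w:=j_\N(V)=J_\N J_\M V\in\N .
\]
Then $\gamma(m)w=J_\N J_\M\,mV$ for $m\in\M$, which gives $(i)$ and $(ii)$.

Finally, evaluate the quadratic forms of the two sides of \eqref{eq:spatial} at the vector $V\xi=\Omega$. By \eqref{eq:form}, $\psi(E^{-1}(VV^*))=\psi(1)$ for every faithful normal positive functional $\psi$ on $\M'$. Hence $E^{-1}(VV^*)=1$, which is $(iii)$.
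\end{proof}

\begin{lem}\label{lem:key}
Let $t\in\M$ and $u:=w^*\gamma(t)\in\N$. Then
\begin{align}
u^*n&=\gamma(t^*n)\,w, & n&\in\N,\label{eq:A}\\
\Phi(u^*nu)&=t^*nt, & n&\in\N_+ .\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:A} is immediate from $wn=\gamma(n)w$. For $n=cc^*$ with $c\in\N$, it gives $u^*nu=\gamma(t^*c)\,ww^*\,\gamma(t^*c)^*$. Now apply \eqref{eq:bimod} and Lemma \ref{lem:w}$(iii)$.
\end{proof}

\section{From expectations to solutions, and back}\label{sec:main}

Given a solution $r,\rbar$ of \eqref{eq:conj} for $\iota$ and $\kappa$, consider the formulas
\begin{equation}\label{eq:EEbar}
E=\frac{1}{\iota(r^*r)}\,\iota(r)^*\iota\kappa(\slot)\iota(r),\qquad
\Ebar=\frac{1}{\kappa(\rbar^*\iota(r^*r)\rbar)}\,\kappa(\rbar)^*\kappa\iota(r^*r\slot)\kappa(\rbar).
\end{equation}
For $\kappa=\iotabar$, the following is \cite[Thm.\ 6.6]{Gio21}. Allowing any $\kappa$ in $(b)$ does not lengthen the proof, and it is used in Section \ref{sec:Q}.

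\begin{thm}\label{thm:main}
Let $\iota:\N\to\M$ be a morphism of properly infinite von Neumann algebras, and let $\iotabar$ be the conjugate morphism associated with $\xi$.
\begin{itemize}
\item[$(a)$] If $E\in\E(\M,\iota(\N))$ has finite index, there is a solution $r,\rbar$ of \eqref{eq:conj} for $\iota$ and $\kappa=\iotabar$ such that \eqref{eq:EEbar} holds with $\Ebar=\Ebar_\xi$.
\item[$(b)$] Conversely, let $r,\rbar$ solve \eqref{eq:conj} for $\iota$ and a morphism $\kappa:\M\to\N$. Then the denominators in \eqref{eq:EEbar} are invertible, and the formulas define $E\in\E(\M,\iota(\N))$ and $\Ebar\in\E(\N,\kappa(\M))$. The index of $E$ is finite and equals $\rbar^*\iota(r^*r)\rbar$. There is a unitary $u\in\N$ with
\[
\kappa=\Ad u\circ\iotabar,\qquad \Ebar=\Ad u\circ\Ebar_\xi\circ\Ad u^* .
\]
\item[$(c)$] If $\kappa=\iotabar$ in $(b)$, then $\Ebar$ is a conjugate expectation of $E$, namely the one associated with the vector $J_\N u^*\xi$.
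\end{itemize}
In particular, $\iota(\N)\subset\M$ has finite index if and only if \eqref{eq:conj} has a solution for $\iota$ and $\iotabar$.
\end{thm}

\begin{proof}
$(a)$ Take $w$ from Lemma \ref{lem:w} and set
\[
r:=w\in\N,\qquad \rbar:=\Phi(w)\in\M .
\]
By \eqref{eq:finite} and Lemma \ref{lem:w}, for $m\in\M$,
\begin{gather*}
\rbar m=\Phi\big(w\gamma(m)\big)=\Phi\big(\gamma(\gamma(m))w\big)=\gamma(m)\rbar,\\
\rbar^*r=\Phi\big(w^*\gamma(w)\big)=\Phi(ww^*)=1 .
\end{gather*}
So $\rbar$ is an intertwiner and the first conjugate equation holds. The second says that $u:=w^*\gamma(\rbar)$ equals $1$. By \eqref{eq:A},
\[
u^*\,\gamma(m)w=\gamma\big(\rbar^*\gamma(m)w\big)w=\gamma(m\,\rbar^*w)w=\gamma(m)w ,
\]
so indeed $u=1$, by Lemma \ref{lem:w}$(ii)$. Now \eqref{eq:B} reads $\Phi=\rbar^*(\slot)\rbar$. Since $r^*r=1$, the two formulas \eqref{eq:EEbar} are Lemma \ref{lem:w}$(i)$ and the last formula in \eqref{eq:finite}.

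\medskip
$(b)$ The operator $z:=r^*r$ lies in $Z(\N)$ by the intertwining property, and it is invertible because $\rbar^*r=1$. The pair $rz^{-1/2}$, $z^{1/2}\rbar$ is again a solution, since $r^*\kappa(z^{1/2})=z^{1/2}r^*$. This replacement changes neither \eqref{eq:EEbar} nor $\rbar^*r^*r\,\rbar$, so we may assume $r^*r=1$. Then $E=r^*\kappa(\slot)r$ is a normal conditional expectation onto $\N$. It is faithful because
\begin{equation}\label{eq:recover}
\rbar^*\kappa(m)r=m\,\rbar^*r=m,\qquad m\in\M .
\end{equation}
Take $w$ and $\Phi$ for this $E$, and set $u:=w^*\gamma(\rbar)$ as before. Then
\[
uu^*=E(\rbar\,\rbar^*)=r^*\kappa(\rbar)\,\kappa(\rbar)^*r=1,\qquad
u^*\,\kappa(m)r=\gamma(m)w ,
\]
the latter by \eqref{eq:A} and \eqref{eq:recover}. So $u^*$ is an isometry with dense range, and $u$ is unitary. By \eqref{eq:B} with $n=1$, we get $\Phi(1)=\rbar^*\rbar$. Hence the index is finite and equal to $\rbar^*\rbar$, which is therefore invertible. By \eqref{eq:A},
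\[
u^*\kappa(m)=\gamma(m\rbar^*)w=\gamma(m)u^*,
\]
that is, $\kappa=\Ad u\circ\gamma$. Finally, by \eqref{eq:B} and \eqref{eq:finite},
\[
\Ebar(n)=\kappa\big((\rbar^*\rbar)^{-1}\rbar^*n\rbar\big)
=\kappa\big(\Phi(1)^{-1}\Phi(u^*nu)\big)=u\,\Ebar_\xi(u^*nu)\,u^* .
\]

\medskip
$(c)$ Here $u$ commutes with $\gamma(\M)=j_\N(\M')$. So $\Ebar=\Ebar_\xi(u^*\slot u)$, and $v:=j_\N(u^*)$ is a unitary in $\N'\cap\M$. Since $\Ad v$ preserves both algebras, $v\xi=J_\N u^*\xi$ is jointly cyclic and separating. Its modular conjugation for $\N$ is $vJ_\N v^*$, whose adjoint action is $j_\N(u^*\slot u)$ on $\N$ and $j_\N$ on $\M'$. Thus $\Ebar_{v\xi}=\Ebar_\xi(u^*\slot u)=\Ebar$.
\end{proof}

\begin{rmk}
The statement in \cite{Gio21} does not specify the vector with respect to which $\Ebar$ is conjugate to $E$ in the converse. It cannot always be $\xi$. Indeed, if $r,\rbar$ is the solution in $(a)$ and $v\in\N'\cap\M$ is unitary, then with $u=j_\N(v^*)$ the pair $ur,u\rbar$ is another solution. It gives the same $E$, and $\Ebar=j_\N\circ E'\circ\Ad v\circ j_\N$. This equals $\Ebar_\xi$ only if $E'\circ\Ad v=E'$.

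Now take a type III factor $\N$ on $\Hil_0$, let $\M=\N\otimes M_2(\mathbb C)$ act on $\Hil_0\otimes\mathbb C^2$, and let $E=\id\otimes\Tr(\rho\slot)$ for an invertible non-scalar density matrix $\rho$. Then $E^{-1}=\id\otimes\Tr(\rho^{-1}\slot)$, since with this choice both sides of \eqref{eq:spatial} equal $(d\psi/d\phi)\otimes\rho^{-1}$. So $E'$ is not invariant under all unitaries $v\in M_2(\mathbb C)$.
\end{rmk}

The index of the conjugate expectation, which is an input in \cite[Lem.\ 4.2]{Gio21}, now comes as a consequence.

\begin{cor}
In Theorem \ref{thm:main}$(b)$, $\Ebar$ has finite index and
\[
\Ind(\Ebar)=\frac{r^*\kappa(\rbar^*\iota(r^*r)\rbar)\,r}{r^*r}=\iota^{-1}\big(E(\Ind(E))\big).
\]
\end{cor}

\begin{proof}
Normalize $r^*r=1$ as above. Apply $(b)$ with $\iota,\kappa$ interchanged and $r,\rbar$ interchanged. The first formula in \eqref{eq:EEbar} then gives $\Ebar$, and its index is $r^*\kappa(\rbar^*\rbar)r$.
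\end{proof}

\section{Application to Q-systems}\label{sec:Q}

\begin{defi}
A \textbf{Q-system} in $\End(\N)$ is a triple $(\theta,x,w)$, consisting of a morphism $\theta:\N\to\N$ and intertwiners $x:\theta^2\Rightarrow\theta$, $w:\id_\N\Rightarrow\theta$, such that
\[
x^2=x\theta(x),\qquad xw=1=x\theta(w),\qquad x\theta(x^*)=x^*x=\theta(x)x^* .
\]
\end{defi}

The invertibility of $w^*w$, which is also required in \cite[Def.\ 7.2]{Gio21}, follows from $xw=1$. As is customary (cf.\ \cite[Sec.\ 2.8, 2.9]{LoRe95}), in this section every morphism $\kappa=\Ad u\circ\iotabar$ with $u\in\N$ unitary counts as a conjugate morphism of $\iota$, and $\kappa\iota$ as a dual canonical endomorphism. The following is \cite[Thm.\ 7.5]{Gio21}, due to Longo \cite{Lon94} for subfactors. The proof does not need the recognition theorem for canonical endomorphisms used in \cite{Gio21}.

\begin{thm}
Let $\N$ be properly infinite. For every morphism $\iota:\N\to\M$ and every finite index $E\in\E(\M,\iota(\N))$, there are a conjugate morphism $\kappa$ and a Q-system $(\theta,x,w)$ in $\End(\N)$ with
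\begin{equation}\label{eq:Q}
\theta=\kappa\iota,\qquad \kappa(\M)=x\theta(\N),\qquad \iota^{-1}\circ E=(w^*w)^{-1}w^*\kappa(\slot)w .
\end{equation}
In particular, the Q-system determines the inclusion and the expectation up to isomorphism. Every Q-system in $\End(\N)$ is obtained in this way.
\end{thm}

\begin{proof}
Take $\kappa=\iotabar$ and $r,\rbar$ from Theorem \ref{thm:main}$(a)$. Set $\theta:=\kappa\iota$, $w:=r$ and $x:=\kappa(\rbar^*)$. The conjugate equations give $xw=1=x\theta(w)$. The intertwining property of $\rbar$ gives $x\theta(\kappa(m))=\kappa(m)x$ for $m\in\M$. Choosing $m\in\iota(\N)$, $m=\rbar^*$ and $m=\rbar$, and taking the adjoint in the last case, we obtain the remaining relations. By \eqref{eq:recover}, $\M=\rbar^*\iota(\N)$, so $\kappa(\M)=x\theta(\N)$.

Conversely, given a Q-system, let
\[
\M:=\{m\in\N:\ mx=x\theta(m)\}.
\]
This is an ultraweakly closed algebra containing $\theta(\N)$, $x$ and $x^*$. Each $m\in\M$ equals $mx\theta(w)=x\theta(mw)$. Hence $\M=x\theta(\N)$, and $m^*=\theta(mw)^*x^*\in\M$. So $\M$ is a von Neumann algebra, and it is properly infinite because it contains $\theta(\N)$.

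Let $\iota:\N\to\M$ be given by $\theta$, and let $\kappa:\M\to\N$ be the inclusion. Then $r:=w$ and $\rbar:=x^*$ are intertwiners $\id_\N\Rightarrow\kappa\iota$ and $\id_\M\Rightarrow\iota\kappa$. They solve \eqref{eq:conj}, since $x\theta(w)=1=xw$. By Theorem \ref{thm:main}$(b)$, $\kappa$ is a conjugate morphism of $\iota$, and the last formula in \eqref{eq:Q} defines an expectation with finite index.
\end{proof}

\end{document}
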